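\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pl}[theo]{Problem}

\begin{document}
\title{Short proofs of local solution and extension for the Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$, with smooth metric $g$. A real function $\varphi$ with $\omega_\varphi=\omega+\sqrt{-1}\p\bar\p\varphi>0$ determines a K\"ahler metric $g_\varphi$, whose scalar curvature is
\[
R_\varphi=-g_\varphi^{i\bar j}\p_i\p_{\bar j}\log\det g_\varphi .
\]
Its average $\underline R$ does not depend on $\varphi$. To look for extremal metrics, Calabi \cite{Ca82} proposed the fourth order flow
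\begin{equation}\label{flow}
\frac{\p\varphi}{\p t}=R_\varphi-\underline R,\qquad \varphi(0)=x .
\end{equation}
For $n=1$ it exists for all time and converges, by Chru\'sciel \cite{Chr}. In any dimension, Chen and He \cite{CH1} started it from $C^{3,\alpha}$ potentials and continued it under a Ricci curvature bound. X.~Chen conjectured that smooth solutions exist for all time, and asked whether $L^\infty$ metrics are admissible initial values. A counterexample to the conjecture on $\mathbb{CP}^{10}$ has recently been announced \cite{O}. Both questions lead to the following one.

\begin{pl}
How little control of the metric is enough to start the flow, and how little is enough to continue it?
\end{pl}

W.~He \cite{He} gave two answers. The flow is well posed in a $c^{2,\alpha}$ neighborhood of any smooth potential (Theorem \ref{T-local}). On a K\"ahler surface it continues as long as the metrics stay uniformly equivalent (Theorem \ref{T-ext}). This note gives shorter proofs of both theorems, without using any result of \cite{He}.

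The original proof of the first theorem expands $R_\varphi$, and a difference of two scalar curvatures, in coordinates. It then applies continuous interpolation and maximal regularity theory \cite{DG,CS}. LeCrone and Simonett \cite{LS} later treated an abstract class of equations in this framework. He and Zeng \cite{HZ} reached rougher data, including continuous metrics, by developing a weighted parabolic Schauder theory.

We keep He's solution space and his iteration around $\p_t+\Delta^2$, but we never expand the curvature. The complex Hessians of the potentials in question lie in a Banach algebra, and $R_\varphi$ is built from them by two power series and one more Hessian. The nonlinear estimate can be read off from this. The linear estimate is proved directly from the classical bound for the biharmonic heat kernel, so no interpolation spaces or maximal regularity theorems are quoted. Power series in time-weighted spaces were used for other flows by Koch and Lamm \cite{KL}, and kernel bounds are also the starting point of \cite{KL,HZ}.

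The original proof of the second theorem takes a Cheeger--Gromov blow-up limit, which is a scalar-flat ALE surface by \cite{CH2}. It shows that the limit is diffeomorphic to $\mathbb R^4$ and then quotes a rigidity theorem. Li, Wang and Zheng \cite{LWZ2} recently obtained finite time extension from a Sobolev bound alone, again through the ALE theory. We rescale inside one holomorphic chart instead. The limit is then an extremal metric on $\C^2$, and the maximum principle shows that it is constant. The use of the scale invariance of the Calabi energy comes from \cite{CH2}, and the choice of blow-up quantity follows Streets \cite{St}. A related passage from metric equivalence to curvature bounds is in \cite[\S 2.3]{LWZ1}.

\section{Local solution for H\"older initial metrics}
Fix $0<\alpha<1$ and put $\Delta=g^{i\bar j}\p_i\p_{\bar j}$. We write $|\cdot|_0$, $|\cdot|_\alpha$ and $|\cdot|_{k,\alpha}$ for the sup norm and the H\"older norms on $(M,g)$. The closure of $C^\infty$ in $C^{k,\alpha}$ is denoted by $c^{k,\alpha}$.

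Let $J=[0,T]$ with $T\le1$. For a Banach space $E$, let $C_{1/2}(J,E)$ consist of the continuous maps $u:(0,T]\to E$ with $t^{1/2}|u(t)|_E\to0$ as $t\to0$, normed by $\sup_t t^{1/2}|u(t)|_E$. Let $C^1_{1/2}(J,E)$ consist of those $u$ for which $\dot u$ also lies in $C_{1/2}(J,E)$. Such a $u$ has an initial value $u(0)\in E$, since $\dot u$ is integrable. The solution space is
\begin{gather*}
E_1(J)=C^1_{1/2}(J,c^\alpha)\cap C_{1/2}(J,c^{4,\alpha}),\\
\|u\|_{E_1(J)}=\sup_t t^{1/2}\big(|\dot u|_\alpha+|u|_{4,\alpha}\big).
\end{gather*}

\begin{theo}[{\cite[Theorem 2.1]{He}}]\label{T-local}
There are $T,\varepsilon,c>0$, depending only on $g$ and $\alpha$, with the following property. For each $x\in c^{2,\alpha}$ with $|x|_{2,\alpha}\le\varepsilon$, equation \eqref{flow} has exactly one solution $\varphi(\cdot,x)$ in $E_1(J)$. This solution belongs to $C(J,c^{2,\alpha})$, and any two such initial values $x,y$ satisfy
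\[
\|\varphi(\cdot,x)-\varphi(\cdot,y)\|_{C(J,c^{2,\alpha})}
+\|\varphi(\cdot,x)-\varphi(\cdot,y)\|_{E_1(J)}\le c\,|x-y|_{2,\alpha}.
\]
\end{theo}

We work in the Banach spaces
\[
X=E_1(J)\cap C(J,c^{2,\alpha}),\qquad Y=C_{1/2}(J,c^\alpha),
\]
where the norm of $X$ is the sum of the two norms. We write \eqref{flow} as
\[
\dot\varphi+\Delta^2\varphi=N(\varphi),\qquad N(u):=R_u-\underline R+\Delta^2u,
\]
and estimate each side in turn. In this section $C$ depends only on $g$ and $\alpha$. In particular it is independent of $T\le 1$.

We use three classical facts. Two of them are the elliptic Schauder estimate and an interpolation inequality:
\begin{equation}\label{classical}
|u|_{k+2,\alpha}\le C(|\Delta u|_{k,\alpha}+|u|_0)\quad(k=0,2),\qquad
|u|_{1,\alpha}^2\le C|u|_\alpha|u|_{2,\alpha}.
\end{equation}
The third is the bound for the kernel $K_t$ of $S_t=e^{-t\Delta^2}$. For $0<t\le1$ and $0\le k\le5$,
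\begin{equation}\label{kernel}
|\nabla_p^kK_t(p,q)|\le Ct^{-(2n+k)/4}\exp\big(-C^{-1}(t^{-1/4}d(p,q))^{4/3}\big).
\end{equation}
See \cite[Chapter I]{Ei}; the case of a closed manifold is written out in \cite[Theorem 3.1]{HZ}.

\begin{lem}\label{L-lin}
For $x\in c^{2,\alpha}$ and $f\in Y$, the problem $\dot u+\Delta^2u=f$, $u(0)=x$ has exactly one solution $u=L(x,f)$ in $E_1(J)$. It lies in $X$, and
\begin{equation}\label{lin}
\|L(x,f)\|_X\le C(|x|_{2,\alpha}+\|f\|_Y).
\end{equation}
\end{lem}

\begin{proof}
The difference of two solutions has nonincreasing $L^2$ norm, which gives uniqueness. Smooth data are dense in $c^{2,\alpha}\times Y$, and for smooth data
\[
u(t)=S_tx+v(t),\qquad v(t)=\int_0^tS_{t-s}f(s)\,ds,
\]
is a smooth solution on $M\times J$. Since $X$ is complete, it suffices to prove \eqref{lin} for this $u$.

Because $S_t1=1$, the values of $S_tw-w$ and $\nabla^kS_tw$ at $p$ are obtained by integrating $w(q)-w(p)$ against $K_t$ and $\nabla_p^kK_t$. So \eqref{kernel} gives
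\[
|S_tw-w|_0\le Ct^{\alpha/4}|w|_\alpha,\qquad
|\nabla^kS_tw|_0\le Ct^{(\alpha-k)/4}|w|_\alpha\quad(1\le k\le5).
\]
Hence, for points $p,q$ at distance $r$ and $j=1,2$,
\begin{align}
|S_tw(p)-S_tw(q)|&\le C|w|_\alpha\min\{r^\alpha+t^{\alpha/4},\,rt^{(\alpha-1)/4}\}\le C|w|_\alpha r^\alpha,\notag\\
|\Delta^jS_tw(p)-\Delta^jS_tw(q)|&\le C|w|_\alpha\,t^{(\alpha-2j)/4}\min\{1,\,rt^{-1/4}\}.\label{osc}
\end{align}
As $\min\{1,a\}\le a^\alpha$, it follows that
\[
|S_tw|_\alpha\le C|w|_\alpha,\qquad |\Delta S_tw|_\alpha\le Ct^{-1/2}|w|_\alpha .
\]
Apply these bounds to $x$, $\Delta x$ and $f(s)$. Since $\Delta$ commutes with $S_t$ and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$, we get
\begin{equation}\label{easy}
|u(t)|_\alpha+|\Delta u(t)|_\alpha+t^{1/2}|\Delta^2S_tx|_\alpha\le C(|x|_{2,\alpha}+\|f\|_Y).
\end{equation}

It remains to bound $\Delta^2v$. The function $m(\tau)=\tau^{\alpha/4-1}\min\{1,r\tau^{-1/4}\}$ is decreasing, and $\int_0^\infty m=Cr^\alpha$ because $0<\alpha<1$. Thus $m(t-s)$ increases with $s$, while $s^{-1/2}$ decreases. For such a pair, the mean of the product is at most the product of the means (Chebyshev). By \eqref{osc} with $j=2$,
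\begin{align*}
|\Delta^2v(p,t)-\Delta^2v(q,t)|&\le C\|f\|_Y\int_0^tm(t-s)s^{-1/2}\,ds\\
&\le C\|f\|_Y\,t^{-1/2}\int_0^\infty m\;\le\; C\|f\|_Y\,t^{-1/2}r^\alpha .
\end{align*}
Since $\Delta^2v(t)$ has mean zero, this gives $t^{1/2}|\Delta^2v(t)|_\alpha\le C\|f\|_Y$. Together with \eqref{easy}, the Schauder estimate and $\dot u=f-\Delta^2u$, it proves \eqref{lin}.
\end{proof}

\begin{lem}\label{L-nonlin}
Let $B_\delta\subset X$ be the closed ball of radius $\delta$ about $0$. For all sufficiently small $\delta$, independently of $T$, the map $N$ sends $B_\delta$ into $Y$, and for $u,v\in B_\delta$,
\[
\|N(0)\|_Y\le C\sqrt T,\qquad \|N(u)-N(v)\|_Y\le C(\delta+\sqrt T)\|u-v\|_X .
\]
\end{lem}

\begin{proof}
Consider time-dependent endomorphisms of $T^{1,0}M$, with functions regarded as multiples of the identity. Set
\[
\A=C(J,c^\alpha)\cap C_{1/2}(J,c^{2,\alpha}),\qquad
\|a\|_\A=\sup_t\big(|a|_\alpha+t^{1/2}|a|_{2,\alpha}\big).
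\]
The Leibniz rule and \eqref{classical} give
\[
|ab|_\alpha\le C|a|_\alpha|b|_\alpha,\qquad
|ab|_{2,\alpha}\le C\big(|a|_\alpha|b|_{2,\alpha}+|a|_{2,\alpha}|b|_\alpha\big).
\]
So $\A$ is a Banach algebra, and
\begin{equation}\label{alg}
\|ab\|_\A\le C\|a\|_\A\|b\|_\A,\quad
\|af\|_Y\le C\|a\|_\A\|f\|_Y,\quad
\|a\|_Y\le\sqrt T\,\|a\|_\A .
\end{equation}
The complex Hessian $Hu=(g^{i\bar k}\p_j\p_{\bar k}u)$ is bounded from $X$ to $\A$, and from the functions in $\A$ to $Y$.

Let $u\in B_\delta$ and $a=Hu$. For small $\delta$ we have $\omega_u>0$, and the power series
\[
P=a(1+a)^{-1},\qquad F=\tr\log(1+a)=\log(\omega_u^n/\omega^n)
\]
converge in $\A$. As maps $B_\delta\to\A$, both $P$ and $F$ vanish at $0$ and have Lipschitz constant at most $C$. The series $\tr a-F$ starts with a quadratic term, so its Lipschitz constant is at most $C\delta$.

Let $\rho$ be the Ricci endomorphism of $g$. Since $(1+a)^{-1}=1-P$, the definition of scalar curvature reads $R_u=\tr[(1-P)(\rho-HF)]$. Using $\tr H=\Delta$, we obtain
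\[
N(u)=(R_0-\underline R)-\tr(P\rho)+\Delta(\tr a-F)+\tr(P\,HF).
\]
The first term is $N(0)$, and its norm in $Y$ is at most $C\sqrt T$. By \eqref{alg}, the other three terms are Lipschitz maps $B_\delta\to Y$ with constants $C\sqrt T$, $C\delta$ and $C\delta$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-local}]
Put $\Pi_x(u)=L(x,N(u))$. By the two lemmas we can choose $\delta$, and then $T$ and $\varepsilon\le\delta/2$, so that
\begin{equation}\label{contr}
\|\Pi_x(0)\|_X\le\tfrac14\delta,\qquad
\|\Pi_x(u)-\Pi_y(v)\|_X\le C|x-y|_{2,\alpha}+\tfrac14\|u-v\|_X
\end{equation}
whenever $|x|_{2,\alpha},|y|_{2,\alpha}\le\varepsilon$ and $u,v\in B_\delta$. The same inequalities hold on every shorter interval $[0,\tau]$. Thus $\Pi_x$ is a contraction of $B_\delta$ into $B_{\delta/2}$. Its fixed point $\varphi(\cdot,x)\in X$ solves \eqref{flow}. Inserting two fixed points in \eqref{contr} gives the Lipschitz estimate.

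Now let $\psi\in E_1(J)$ be any solution of \eqref{flow}. Since $\dot\psi+\Delta^2\psi\in Y$, Lemma \ref{L-lin} shows that $\psi\in X$. Let $\nu(\tau)$ be the $X$ norm of $\psi$ on $[0,\tau]$. This function is continuous, and $\nu(0+)=|x|_{2,\alpha}\le\delta/2$. If $\nu(\tau)\le\delta$, then $\psi=\Pi_x(\psi)$ on $[0,\tau]$, and so $\nu(\tau)\le\delta/2$. By continuity $\nu(T)\le\delta/2$. Hence $\psi$ is the fixed point $\varphi(\cdot,x)$.
\end{proof}

\section{Extension for uniformly equivalent metrics}
\begin{theo}[{\cite[Theorem 3.1]{He}}]\label{T-ext}
Let $n=2$, and let $\omega(t)$ be a smooth Calabi flow on its maximal interval $[0,T)$. Suppose that $\Lambda^{-1}\omega\le\omega(t)\le\Lambda\omega$ for all $t$. Then $T=\infty$, and $\omega(t)$ is bounded in $C^k(M,g)$ for every $k$. In particular the curvature is bounded. As $t\to\infty$, the flow converges in the Cheeger--Gromov sense to an extremal metric.
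\end{theo}

For a K\"ahler metric $h$, let $V=h^{i\bar j}R_{\bar j}\p_i$ be the complex gradient of its scalar curvature. The metric is extremal when $\bar\p V=0$. Along the flow, the Calabi energy $\mathcal E=\int_M(R-\underline R)^2d\mu$ satisfies \cite{Ca82}
\begin{equation}\label{energy}
\mathcal E'(t)=-2\int_M|\bar\p V|^2\,d\mu .
\end{equation}
Below, $D$ denotes coordinate derivatives in space, and $U_r\subset\C^n$ is the ball of radius $r$ about $0$.

We need the linear interior Schauder estimate \cite{Ei,So}. It concerns an equation $\p_tu+\sum_{|\beta|=4}a_\beta D^\beta u=f$ with real coefficients and $\sum a_\beta\xi^\beta\ge\lambda|\xi|^4$, $\lambda>0$. For noninteger $\gamma>0$, bounds for $u,a_\beta,f$ in $C^{\gamma,\gamma/4}$ on a cylinder give a bound for $u$ in $C^{4+\gamma,1+\gamma/4}$ on any smaller cylinder with the same final time.

\begin{lem}\label{L-smooth}
Let $h(t)$ be smooth K\"ahler metrics on $U_2\times[-1,0]$ with $\p_th_{k\bar l}=\p_k\p_{\bar l}R$. Suppose that $\Lambda^{-1}\le(h_{k\bar l})\le\Lambda$ and $|D^jh|\le\Lambda$ for $1\le j\le4$. Then on $U_1\times[-\frac12,0]$ each space-time derivative of $h$ is bounded in terms of its order, $n$ and $\Lambda$.
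\end{lem}

\begin{proof}
Since $\p_k\p_{\bar l}h_{p\bar q}=\p_p\p_{\bar q}h_{k\bar l}$, each component solves
\[
\big(\p_t+h^{i\bar j}h^{p\bar q}\p_i\p_{\bar j}\p_p\p_{\bar q}\big)h_{k\bar l}
=\text{a polynomial in }h^{-1},Dh,D^2h,D^3h .
\]
In particular $\p_th$ is bounded. Interpolating with the $C^4$ bound gives $|h(t)-h(s)|_{C^3}\le C|t-s|^{1/4}$. So the coefficients and the right side are bounded in $C^{1/2,1/8}$. Now apply the Schauder estimate repeatedly, gaining one derivative each time.
\end{proof}

The next lemma is a Liouville theorem. Its Ricci-flat case is due to Riebesehl and Schulz \cite{RS}, and the last step below is Calabi's third order computation, as in \cite[Theorem 2.4]{HT}. For the case of constant scalar curvature see \cite{CC,Kl}. The weight $e^{F/2}$ is taken from Chen and Cheng \cite{CC}.

\begin{lem}\label{L-liou}
Let $h$ be a smooth extremal K\"ahler metric on $\C^n$ with $\Lambda^{-1}\le(h_{k\bar l})\le\Lambda$ and with $Dh$, $D^2h$, $D^3h$ bounded. Then the $h_{k\bar l}$ are constant.
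\end{lem}

\begin{proof}
In this proof $\Delta=h^{i\bar j}\p_i\p_{\bar j}$, and norms and covariant derivatives refer to $h$. We first show that, for bounded smooth functions $v$ and $w$,
\begin{equation}\label{max}
\Delta w\ge0\ \text{ and }\ \Delta v\ge w\quad\Longrightarrow\quad w\le0 .
\end{equation}
The function $\eta=(1+|z|^2)^{1/2}$ satisfies $\Delta\eta\le C$. For $\epsilon>0$, the function $w+\epsilon v-\epsilon^2\eta$ attains its maximum at some point $p$. Its Laplacian there is nonpositive, so $w(p)\le C\epsilon$. Therefore $w(z)\le C\epsilon+2\epsilon\sup|v|+\epsilon^2\eta(z)$ for every $z$. Letting $\epsilon\to0$ proves \eqref{max}.

The field $V$ is bounded and holomorphic, hence constant. The derivative of $R$ along $\operatorname{Re}V$ is $|V|^2$. If $V\ne0$, this has a positive lower bound, which is impossible as $R$ is bounded. So $R$ is constant. The function $F=\log\det h$ is bounded and $\Delta F=-R$. Taking $w=R^2$ and $v=-RF$ in \eqref{max} gives $R=0$.

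Now $\Delta F=0$ and $R_{i\bar j}=-F_{i\bar j}$, so the Bochner formula gives
\[
\Delta\big(e^{F/2}|\p F|^2\big)
=e^{F/2}\big(|\nabla_i\nabla_jF+\tfrac12F_iF_j|^2+|F_{i\bar j}|^2\big)\ge0 .
\]
Also $\Delta F^2=2|\p F|^2$. Taking $w=e^{F/2}|\p F|^2$ and $v=CF^2$ in \eqref{max} shows that $F$ is constant. Thus $h$ is Ricci-flat.

Finally, regard the Christoffel symbols $\Gamma$ of $h$ as a tensor, namely the difference between its connection and the Euclidean one. For a Ricci-flat metric, Calabi's identities are
\[
\Delta|\Gamma|^2=|\nabla\Gamma|^2+|\overline\nabla\Gamma|^2,\qquad
\Delta h_{k\bar l}=h^{i\bar j}h^{p\bar q}\,\p_kh_{i\bar q}\,\p_{\bar l}h_{p\bar j}.
\]
The first holds because $\overline\nabla\Gamma$ is the curvature up to sign, and the curvature is divergence free. The second is the equation $R_{k\bar l}=0$, and it implies $\Lambda\Delta\sum_kh_{k\bar k}\ge|\Gamma|^2$. Taking $w=|\Gamma|^2$ and $v=\Lambda\sum_kh_{k\bar k}$ in \eqref{max} gives $\Gamma=0$.
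\end{proof}

\begin{proof}[Proof of Theorem \ref{T-ext}]
Using the connection and norm of the fixed metric $g$, set
\[
Q(p,t)=\sum_{j=1}^4|\nabla^jg(t)|^{1/j}(p).
\]
Suppose that $Q$ is unbounded. Choose $(p_i,t_i)$ with
\[
Q_i:=Q(p_i,t_i)=\max_{M\times[0,t_i]}Q\longrightarrow\infty .
\]
Then $t_i\to T$, and we may assume that $p_i\to p$. In a holomorphic chart about $p$, define
\[
(h_i)_{k\bar l}(z,s)=g_{k\bar l}\big(p_i+Q_i^{-1}z,\ t_i+Q_i^{-4}s\big),
\qquad |z|<r_0Q_i,\quad -1\le s\le0,
\]
where $r_0>0$ is fixed and the right side denotes the components of the evolving metric. The $h_i$ are Calabi flows, uniformly equivalent to the Euclidean metric.

The difference $\nabla^jg(t)-D^jg(t)$ is a combination of lower derivatives of $g(t)$ with fixed smooth coefficients. By induction on $j\le4$, the $D^jh_i$ are uniformly bounded and equal $Q_i^{-j}\nabla^jg(t)+O(Q_i^{-1})$. By Lemma \ref{L-smooth}, a subsequence of the $h_i$ converges smoothly on compact subsets of $\C^2\times[-\frac12,0]$. The limit $h$ is uniformly equivalent to the Euclidean metric, has bounded derivatives, and satisfies
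\begin{equation}\label{nontriv}
\sum_{j=1}^4|D^jh(0,0)|_{g(p)}^{1/j}=1 .
\end{equation}

The rescaling multiplies $|\bar\p V|^2$ by $Q_i^{-8}$ and time by $Q_i^4$. Because $n=2$, it multiplies volume by $Q_i^4$. So \eqref{energy} gives
\[
2\int_{-1}^0\int_{|z|<r_0Q_i}|\bar\p V_{h_i}|^2\,d\mu_{h_i}\,ds
\le\mathcal E(t_i-Q_i^{-4})-\mathcal E(t_i).
\]
The right side tends to $0$, since $\mathcal E$ is nonincreasing and nonnegative and both times tend to $T$. Hence $h(\cdot,0)$ is extremal. By Lemma \ref{L-liou} it is constant, contradicting \eqref{nontriv}.

Thus $Q$ is bounded. Lemma \ref{L-smooth}, applied on coordinate cylinders of a fixed size, now bounds $\omega(t)$ in every $C^k$. If $T$ were finite, \eqref{flow} would show that $\varphi(t)$ converges smoothly to a K\"ahler potential as $t\to T$. Short time existence for smooth data \cite{CH1} would then continue the flow. So $T=\infty$.

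The function $\mathcal E'$ is integrable and has bounded derivative, so it tends to $0$. By \eqref{energy}, every sequence of times tending to infinity has a subsequence along which $\omega(t)$ converges smoothly on $M$ to an extremal metric in $[\omega]$. Any two extremal metrics in one K\"ahler class differ by a holomorphic automorphism \cite{BB}. All these limits are therefore isometric, and the whole flow converges in the Cheeger--Gromov sense.
\end{proof}

\end{document}
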